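\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ext}{\tau_\partial}
\newcommand{\eo}{\mathbf{e}_1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}[1]{\|#1\|_{TV}}
\newcommand{\dual}[2]{\langle #1\,|\,#2\rangle}

\title{Quasi-stationarity of a population\\ adapting to a changing environment: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
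\maketitle

\section*{Abstract}

We consider Velleret's model of a population facing a steady environmental change, in which a piecewise-deterministic phenotypic lag interacts with a logistic Feller diffusion. We give a short and self-contained proof of his theorem: once normalized, the killed semi-group converges exponentially fast in total variation, uniformly in the initial condition, and the survival capacity is bounded and positive. A single Lyapunov function confines the process, and a single family of straight trajectories provides the mixing. The survival capacity is obtained as a limit of resolvents, by stopping at the first mutation. No general criterion of quasi-stationarity is invoked. All dimensions are treated together, under a weaker assumption on the mutation effects.

\medskip\noindent
Keywords: moving optimum, quasi-stationary distribution, survival capacity, Lyapunov function, jump processes, Harris' theorem

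\section{Introduction}

\subsection{Eco-evolutionary motivations}

When the optimal phenotype moves at constant speed, a population can only follow it by fixing mutations. The moving optimum model of \cite{KH09}, studied mathematically in \cite{NP17}, describes the resulting lag as a linear motion interrupted by jumps. In \cite{V19}, Velleret added the size of the population to this description. A large lag then makes the population decline, which in turn affects the supply of mutants. Since the population dies out, the relevant equilibrium is a quasi-stationary distribution (QSD). The main theorem of \cite{V19} states that this equilibrium exists and is approached at an exponential rate.

The proof in \cite{V19} checks the assumptions of a general criterion from \cite{Vdisc}, which itself rests on \cite{Vqsd}. The verification depends on the dimension and on whether deleterious mutations can be fixed. Our purpose is to prove the theorem directly from the equations of the model. Three observations make this possible.
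\begin{itemize}
\item A bounded function of the population size alone has a drift that tends to $-\infty$ at every end of the state space. The process thus cannot survive for long outside a large compact set.
\item After a long period without mutation, the population is so far behind the optimum that it can reach its target through equal jumps along a straight line, all of them advantageous.
\item The state of the process just after the first mutation has a density. This gives enough compactness to construct a positive eigenfunction.
\end{itemize}
With the eigenfunction at hand, the convergence follows from two linear inequalities.

The rest of the introduction presents the model and the notations. Section~\ref{s:res} states the results and relates the proof to earlier work. The process is constructed in Section~\ref{s:ex}. In Section~\ref{s:main}, we state three propositions, one for each observation, and deduce the theorem. They are proved in Sections~\ref{s:esc}, \ref{s:mix} and \ref{s:cap}.

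\subsection{The stochastic model}

The process $Z=(X,Y)$ lives in $\cZ:=\R^d\times(0,\infty)$. Here $X$ is the phenotypic lag and $Y=2\sqrt N/\sigma$, where $N$ is the population size and $\sigma$ its diffusion coefficient. From the initial condition $z=(x,y)$, it solves:
\begin{equation*}
(S)\quad\left\{
\begin{aligned}
X_t&=x-v\,t\,\eo+\int_{[0,t]\times\R^d\times\R_+^2} w\;\one_{\{u_f\le f(Y_s)\}}\,\one_{\{u_g\le g(X_{s-},w)\}}\,M(ds,dw,du_f,du_g),\\
Y_t&=y+\int_0^t\psi(X_s,Y_s)\,ds+B_t,\qquad\text{where }\ \psi(x,y):=-\frac1{2y}+\frac{r(x)\,y}{2}-\gamma\,y^3.
\end{aligned}\right.
\end{equation*}
The environment moves at speed $v>0$ along the first basis vector $\eo$, the growth rate is $r$, and $\gamma>0$ measures competition. The standard Brownian motion $B$ is independent of the Poisson random measure $M$, whose intensity is $ds\,\nu(dw)\,du_f\,du_g$. An atom $(s,w,u_f,u_g)$ of $M$ proposes a mutation of \emph{effect} $w$ at time $s$. We say that it is \emph{accepted} if both indicators equal one.

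The process is killed when $Y$ reaches $0$ or when $X$ explodes, that is at time:
\[
\ext:=\lim_{L\to\infty}\,\inf\{t\ge0\,;\ Y_t\le 1/L\ \text{ or }\ \|X_t\|\ge L\}.
\]
The associated semi-group is $P_t\phi(z):=\E_z[\phi(Z_t)\,;\,t<\ext]$.

\subsection{Elementary notations}

We write $|A|$ for the Lebesgue measure of $A$, to which ``a.e.'', ``null'' and ``absolutely continuous'' always refer. Open Euclidean balls are denoted $B(x,R)$. The norm $\|\phi\|_\infty$ is the supremum of $|\phi|$ over all points of $\cZ$. For a finite signed measure $\mu=\mu^+-\mu^-$, we set $\dual{\mu}{\phi}:=\int\phi\,d\mu$ and $\TV{\mu}:=\mu^+(\cZ)+\mu^-(\cZ)$. The positive constants $C$ and $c$ may change from line to line.

For an integer $L\ge2$ and a compact set $K\subset\cZ$, let:
\[
\cD_L:=B(0,L)\times(1/L,L),\qquad T_L:=\inf\{t\ge0\,;\,Z_t\notin\cD_L\},\qquad \sigma_K:=\ext\wedge\inf\{t\ge0\,;\,Z_t\in K\}.
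\]
Finally, $T_J$ is the time of the first accepted atom, with $T_J:=\infty$ if there is none before $\ext$.

\section{Exponential convergence to the QSD}\label{s:res}

\subsection{Hypotheses}

The following set $(H)$ of assumptions is in force throughout.
\begin{itemize}
\item[{[H1]}] $f$ is continuous and positive on $(0,\infty)$.
\item[{[H2]}] $g:\R^d\times\R^d\to\R_+$ is continuous, and bounded on $B(0,R)\times\R^d$ for every $R>0$.
\item[{[H3]}] $r$ is locally Lipschitz, and $r(x)\to-\infty$ as $\|x\|\to\infty$.
\item[{[H4]}] $\nu$ is finite, and $\nu(dw)\ge\nu_\wedge\,\one_{B(\theta\eo,\eta)}(w)\,dw$ for some $\nu_\wedge>0$ and $0<\eta<\theta$.
\item[{[H5]}] If $d\ge2$, the image of $\nu$ under the orthogonal projection onto $\eo^\perp\simeq\R^{d-1}$ is absolutely continuous.
\end{itemize}
We also assume one of the next two conditions, according to whether or not deleterious mutations can be fixed.
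\begin{itemize}
\item[{[D]}] $g(x,w)>0$ for all $x,w\in\R^d$.
\item[{[A]}] $g(x,w)>0$ if and only if $\|x+w\|<\|x\|$.
\end{itemize}

\begin{rem}
These are the assumptions of \cite{V19}, except that [H4] and [H5] are weaker here. There, the lower bound on $\nu$ is required on the whole annulus $B(0,\theta+\eta)\setminus B(0,\theta-\eta)$. For $d\ge2$, the measure $\nu$ itself must moreover have a density, with a locally uniform bound on the normalized density of the jumps.
\end{rem}

\subsection{Statement of the main results}

\begin{prop}\label{p:ex}
For any $z\in\cZ$, the system $(S)$ has a unique strong solution on $[0,\ext)$, which is a c\`adl\`ag strong Markov process. Moreover $T_L\uparrow\ext$, and $T_L<\ext$ whenever $T_L$ is finite.
\end{prop}

The next statement contains the main theorem of \cite{V19}.

\begin{theo}\label{t:main}
Assume $(H)$ and either {\rm[D]} or {\rm[A]}. There exist a probability measure $\alpha$ on $\cZ$, a bounded and everywhere positive Borel function $h$ with $\dual{\alpha}{h}=1$, and constants $\lambda\ge0$ and $C,\omega>0$ such that, for any finite signed measure $\mu$ on $\cZ$ and any $t\ge0$:
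\begin{equation}\label{e:main}
\TV{e^{\lambda t}\mu P_t-\dual{\mu}{h}\,\alpha}\le C\,e^{-\omega t}\,\TV{\mu}.
\end{equation}
\end{theo}

The function $h$ is called the survival capacity. The accompanying results of \cite{V19} on the Q-process follow in the usual way.

\begin{cor}\label{c:Q}
The measure $\alpha$ is the only QSD. For any $z\in\cZ$, $s\ge0$ and $\Gamma\in\sigma(Z_u,\,u\le s)$, the limit $\mathbb Q_z(\Gamma):=\lim_{t\to\infty}\PR_z(\Gamma\,|\,t<\ext)$ exists. It defines a homogeneous strong Markov process on $\cZ$, whose only invariant probability measure is $\beta:=h\,\alpha$. For any probability measure $\mu$ with $\dual{\mu}{1/h}<\infty$:
\[
\TV{\mathbb Q_\mu(Z_t\in\cdot)-\beta}\le C\,e^{-\omega t}\,\TV{(\mu-\dual{\mu}{1/h}\,\beta)/h}.
\]
\end{cor}

\subsection{The mathematical perspective and related work}

To our knowledge, the proof in \cite{V19} is the only previous one for this model. It belongs to the approach initiated in \cite{CV16}, whose delicate step is to compare survival probabilities from different initial conditions, uniformly in time. In \cite{V19,Vdisc}, this is achieved by iterating a coupling that is allowed to fail. We do not need this step. We keep from \cite{V19} the use of Girsanov's theorem to replace $Y$ by a Brownian motion. We also keep the remarks that long survival without mutation is very unlikely, and that $X$ is smoothed by the drift when $d=1$ and by the first jump when $d\ge2$.

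The general plan, to find an eigenfunction first and then apply Harris' theorem to the Q-process, is known. The closest instance is in \cite{BCOV}, for Feller processes killed outside a relatively compact set, where the eigenfunction comes from the compactness of the Green operator. Normalizing the resolvent near its abscissa of convergence is a classical way to prove theorems of Krein--Rutman type, see \cite{FGM}. Uniform integrability is used in place of the strong Feller property in \cite{Vil25}. Bounded Lyapunov functions are used for competitive Feller diffusions in \cite{CV17}. Our contraction argument is adapted from the second proof of Harris' theorem in \cite[Section~3]{CM}, which builds on \cite{HM}.

Our contribution is the short passage from the model to this plan, in Sections~\ref{s:esc}--\ref{s:cap}. It requires neither a Feller property nor any regularity of $P_t(z,\cdot)$ at a fixed time. This matters because $P_t(z,\cdot)$ always has a singular part. When $d=1$ and $\nu$ has atoms, trajectories with arbitrarily many jumps may contribute to it. On the other hand, our construction of $h$ uses compactness, so that it does not yield explicit values of $C$ and $\omega$.

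No result of the papers above is used in the proofs. Besides It\^o's formula and basic facts on Poisson measures, we rely on Girsanov's theorem for a bounded drift and on the weak-$*$ sequential compactness of the unit ball of $L^\infty(\cZ)$. We also use that Brownian motion killed outside a bounded open interval $I$ has a transition density that is positive and continuous on $(0,\infty)\times I\times I$.

\section{Proof of Proposition \ref{p:ex}}\label{s:ex}

Let $\Lambda_L\ge1$ be an upper bound of $f(y)$ and $g(x,w)$ for $(x,y)\in\overline{\cD}_L$ and $w\in\R^d$. Up to and including time $T_L$, only the atoms with $u_f,u_g\le\Lambda_L$ can be accepted. There are finitely many of them in each bounded time-interval. Between two of them, $X$ is affine and $Y-B$ solves an ordinary differential equation with a locally Lipschitz right-hand side. This determines the solution on $[0,T_L]$, path by path and consistently in $L$. If $T_L<\infty$, then $Z_{T_L}\in\cD_{L'}$ for some $L'$, so that $T_L<T_{L'}$ by right-continuity.

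By [H3], $\psi$ has a finite upper bound $\psi^\vee\ge0$ on $\cZ$. For $t<\lim_LT_L$, we thus have:
\begin{equation}\label{e:Yup}
Y_t\le y+\psi^\vee t+B_t.
\end{equation}
Hence $Y$ does not explode, and $\lim_LT_L=\ext$. The solution is a measurable and non-anticipating function of $(z,B,M)$. By uniqueness, it inherits the strong Markov property from $(B,M)$. \qed

\section{Main properties leading to the proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Escape, mixing and survival capacity}

The first property says that the process quickly dies or enters a compact set, and that it does not survive for long without a mutation.

\begin{prop}\label{p:esc}\leavevmode
\begin{itemize}
\item[(i)] For any $\eps>0$, there is a compact set $K\subset\cZ$ such that $\sup_z\E_z[\sigma_K]\le\eps$.
\item[(ii)] There is $C>0$ such that $P_1\one(x,y)\le Cy$ for all $(x,y)\in\cZ$.
\item[(iii)] For any $\rho>0$, there is a compact set $K\subset\cZ$ such that $\sup_z\E_z[e^{\rho\sigma_K}]<\infty$.
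\item[(iv)] For any $\rho>0$, we have $\sup_z\E_z[e^{\rho(T_J\wedge\ext)}]<\infty$.
\end{itemize}
\end{prop}

We shall combine (i) with the following consequence of Markov's inequality:
\begin{equation}\label{e:pK}
P_1\one(z)\le\E_z[\sigma_K]+p_K(z),\qquad\text{where }\ p_K(z):=\PR_z(\sigma_K\le1,\ \sigma_K<\ext).
\end{equation}

The second property concerns the accessibility of the open set:
\[
\cO:=\cZ\quad\text{under [D]},\qquad\qquad\cO:=\{(x,y)\in\cZ\,;\ x\cdot\eo<\theta/2\}\quad\text{under [A]}.
\]

\begin{prop}\label{p:mix}
For any compact sets $K\subset\cZ$ and $K'\subset\cO$, there exist $t_0,c>0$ such that, for any $z\in K$, $t\in[t_0,t_0+1]$ and any Borel set $A\subset K'$:
\[
P_t(z,A)\ge c\,|A|^2.
\]
\end{prop}

Because of the square, this is weaker than a Doeblin condition. It is easier to prove and serves the same purpose.

\begin{prop}\label{p:cap}
There exist $\lambda\ge0$ and a Borel function $h:\cZ\to(0,1]$, bounded away from zero on compact sets, such that $e^{\lambda t}P_th=h$ for all $t\ge0$.
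\end{prop}

\subsection{Theorem \ref{t:main} as a consequence of Propositions \ref{p:esc}--\ref{p:cap}}

Let $\bar P_t:=e^{\lambda t}P_t$ and $\|\mu\|_h:=\dual{\mu^++\mu^-}{h}$. Since $\bar P_th=h$, the quantity $\dual{\mu\bar P_t}{h}$ is constant in $t$, and $\|\mu\bar P_t\|_h$ is non-increasing.

\paragraph{Step 1: control of the total mass.}
For any compact set $K$, the strong Markov property gives:
\[
h(z)=\bar P_1h(z)\ge\E_z\big[e^{\lambda\sigma_K}h(Z_{\sigma_K})\,;\,\sigma_K\le1,\ \sigma_K<\ext\big]\ge p_K(z)\,\inf_Kh.
\]
Take $K$ such that $\sup_z\E_z[\sigma_K]\le e^{-\lambda}/2$. By \eqref{e:pK}, there is $b>0$ such that $\bar P_1\one\le(1+bh)/2$. By induction $\bar P_k\one\le2^{-k}+bh$, hence $\bar P_t\one\le e^\lambda2^{-\lfloor t\rfloor}+bh$ for all $t\ge0$. Thus $\sup_t\|\bar P_t\one\|_\infty<\infty$, and there is $t_1>0$ such that, for any $\mu$:
\begin{equation}\label{e:one}
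\TV{\mu\bar P_t}\le\tfrac12\TV{\mu}+b\,\|\mu\|_h,\qquad t\ge t_1.
\end{equation}

\paragraph{Step 2: cancellation.}
Let $\eps:=1/(16b)$, and now take $K$ such that $\sup_z\E_z[\sigma_K]\le e^{-\lambda}\eps$. By \eqref{e:pK}, $h\le\bar P_1\one\le\eps+e^\lambda p_K$. Fix a compact set $K'\subset\cO$ with $|K'|=1$, and let $t_0$ and $c\le1$ be given by Proposition~\ref{p:mix}. With $t_2:=t_0+1$, the strong Markov property at $\sigma_K$ gives, for any $z\in\cZ$ and $A\subset K'$:
\[
\bar P_{t_2}(z,A)\ge e^\lambda p_K(z)\,c\,|A|^2\ge c\,(h(z)-\eps)\,|A|^2.
\]
Assume that $\dual{\mu}{h}=0$, so that $\dual{\mu^\pm}{h}=\|\mu\|_h/2$. Then:
\[
\mu^\pm\bar P_{t_2}(A)\ge\frac{c\,m}2\,|A|^2,\qquad\text{where }\ m:=\big(\|\mu\|_h-2\eps\TV{\mu}\big)\vee0.
\]
Let $\xi$ be the minimum of the two measures $\mu^\pm\bar P_{t_2}$. The Hahn decomposition provides $A\subset K'$ such that:
\[
\xi(K')=\mu^+\bar P_{t_2}(A)+\mu^-\bar P_{t_2}(K'\setminus A)\ge\frac{c\,m}2\big(|A|^2+(1-|A|)^2\big)\ge\frac{c\,m}4.
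\]
Besides, $\|\mu\bar P_{t_2}\|_h=\|\mu\|_h-2\dual{\xi}{h}$. With $\kappa:=(c/2)\inf_{K'}h\in(0,1/2]$, we obtain:
\begin{equation}\label{e:two}
\|\mu\bar P_t\|_h\le(1-\kappa)\,\|\mu\|_h+2\kappa\eps\,\TV{\mu},\qquad t\ge t_2.
\end{equation}

\paragraph{Step 3: conclusion.}
The norm $\|\mu\|_*:=\|\mu\|_h+\frac{\kappa}{2b}\TV{\mu}$ is equivalent to $\TV{\mu}$. If $\dual{\mu}{h}=0$, then \eqref{e:one} and \eqref{e:two} give:
\[
\|\mu\bar P_{t_1\vee t_2}\|_*\le\Big(1-\frac\kappa2\Big)\|\mu\|_h+\frac34\cdot\frac{\kappa}{2b}\,\TV{\mu}\le\Big(1-\frac\kappa2\Big)\|\mu\|_*.
\]
We iterate this inequality and use the uniform bound on $\bar P_t\one$. This yields $C,\omega>0$ such that:
\begin{equation}\label{e:gap}
\TV{\mu\bar P_t}\le Ce^{-\omega t}\,\TV{\mu}\qquad\text{for all }t\ge0,\text{ whenever }\dual{\mu}{h}=0.
\end{equation}
Fix a finite positive measure $\mu_0$ with $\dual{\mu_0}{h}=1$. The measures $\mu_0\bar P_s-\mu_0$, $s\ge0$, are bounded in norm and satisfy the condition in \eqref{e:gap}. Hence $\mu_0\bar P_t$ is Cauchy as $t\to\infty$. Its limit $\alpha$ is a positive measure with $\dual{\alpha}{h}=1$ and $\alpha\bar P_t=\alpha$. Applying \eqref{e:gap} to $\mu-\dual{\mu}{h}\alpha$ gives \eqref{e:main}. It remains to divide $\alpha$ by its mass and to multiply $h$ by the same number. \qed

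\subsection{Proof of Corollary \ref{c:Q}}

Let $\alpha'$ be a QSD, so that $\alpha'P_t=e^{-\lambda't}\alpha'$ for some $\lambda'$. Integrating $h$ gives $\lambda'=\lambda$, and then \eqref{e:main} gives $\alpha'=\alpha$. Next, $\bar P_t\one\to h$ uniformly by \eqref{e:main}, so that:
\[
\PR_z(\Gamma\,|\,t<\ext)=\frac{\E_z[e^{\lambda s}\,\bar P_{t-s}\one(Z_s)\,;\,\Gamma,\ s<\ext]}{\bar P_t\one(z)}\ \xrightarrow[t\to\infty]{}\ \frac{\E_z[e^{\lambda s}h(Z_s)\,;\,\Gamma,\ s<\ext]}{h(z)}.
\]
The limit is the Doob transform of $Z$ by a positive invariant function of $\bar P$. It is thus conservative and strong Markov. Finally, with $\xi:=\mu/h-\dual{\mu}{1/h}\,\alpha$:
\[
\mathbb Q_\mu(Z_t\in\cdot)-\beta=h\,\big((\mu/h)\bar P_t-\alpha\big)=h\,\big(\xi\bar P_t-\dual{\xi}{h}\,\alpha\big).
\]
The stated bound follows from \eqref{e:main}. For $\mu=\beta$, it shows that $\beta$ is invariant. For $\mu=\delta_z$, it gives the uniqueness by dominated convergence. \qed

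\section{Escape towards a compact set: proof of Proposition \ref{p:esc}}\label{s:esc}

\paragraph{Step 1: a bounded Lyapunov function.}
The function $W(y):=y/(1+y)$ is concave, with $0<W(y)\le1\wedge y$ and $0<W'\le1$. Consider:
\[
\psi(x,y)\,W'(y)=\frac1{(1+y)^2}\Big(-\frac1{2y}+\frac{r(x)\,y}2-\gamma\,y^3\Big).
\]
Since $r$ is bounded above, this tends to $-\infty$ as $y\to0$ and as $y\to\infty$, uniformly in $x$. By [H3], it also tends to $-\infty$ as $\|x\|\to\infty$, uniformly for $y$ in a compact subset of $(0,\infty)$. Given $\eps>0$, there is thus a non-empty compact set $K\subset\cZ$ outside which $\psi W'\le-1/\eps$. It\^o's formula at time $S:=t\wedge T_L\wedge\sigma_K$ gives:
\[
\E_z[W(Y_S)]+\eps^{-1}\,\E_z[S]\le W(y).
\]
Letting $t$ and $L$ tend to infinity, we deduce from Fatou's lemma:
\[
\big(\min_KW\big)\,p_K(z)+\eps^{-1}\,\E_z[\sigma_K]\le1\wedge y.
\]
This proves (i) and, with \eqref{e:pK}, also (ii).

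\paragraph{Step 2: exponential moments.}
With $K$ as in (i), the Markov property gives $\PR_z(\sigma_K>k)\le\eps^k$ for any integer $k\ge0$. The choice $\eps<e^{-\rho}$ proves (iii).

For this set $K$, let $\ell$ be such that $K\subset\cD_\ell$, and let $S:=\sigma_K+2\ell/v$. On the event $\{S<T_J\wedge\ext\}$, we have $\|X_{\sigma_K}\|<\ell$ and $X$ moves in a straight line at speed $v$ until $T_J\wedge\ext$. So $Z$ avoids $K$ during $[S,T_J\wedge\ext)$. By the strong Markov property at time $S$:
\[
\E_z[e^{\rho(T_J\wedge\ext)}]\le e^{2\rho\ell/v}\,\Big(\sup_{z'}\E_{z'}[e^{\rho\sigma_K}]\Big)^2.
\]
This proves (iv). \qed

\section{Mixing and accessibility}\label{s:mix}

\subsection{The change of probability}

Let $\psi_L:=\sup_{\cD_L}|\psi|$.

\begin{lem}\label{l:G}
Let $t>0$ and $z=(x,y)\in\cD_L$. There exist a probability $\hat\PR_z$ and a process $(\hat B_s)_{s\le t}$ with the following properties. Under $\hat\PR_z$, the law of $M$ is unchanged and $\hat B$ is a Brownian motion independent of $M$. We have $Y_s=y+\hat B_s$ for $s\le t\wedge T_L$. For any random variable $F$ with values in $[0,1]$:
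\begin{equation}\label{e:CS}
(\E_zF)^2\le e^{t\psi_L^2}\;\hat\E_zF,\qquad\qquad(\hat\E_zF)^2\le e^{t\psi_L^2}\;\E_zF.
\end{equation}
\end{lem}

\begin{proof}
The process $B$ is a Brownian motion in the filtration $\mathcal G_s:=\sigma(M\,;\,B_u,\,u\le s)$, with the usual augmentation. Let $a_s:=\psi(Z_s)\one_{\{s<T_L\}}$ and:
\[
\hat B_s:=B_s+\int_0^sa_u\,du,\qquad D:=\exp\Big(-\int_0^ta_s\,dB_s-\frac12\int_0^ta_s^2\,ds\Big),\qquad\hat\PR_z:=D\cdot\PR_z.
\]
By Girsanov's theorem, $\hat B$ is a $(\mathcal G_s)$-Brownian motion under $\hat\PR_z$. It is thus independent of $\mathcal G_0$, on which the two probabilities agree. Each of $D^{-1}$ and $D^2$ is an exponential martingale at time $t$, multiplied by $\exp\int_0^ta_s^2\,ds$. Their means under $\PR_z$ are therefore at most $e^{t\psi_L^2}$. The Cauchy--Schwarz inequality gives $(\E_zF)^2\le\E_z[D^{-1}]\,\E_z[DF]$ and $(\E_z[DF])^2\le\E_z[D^2]\,\E_zF$.
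\end{proof}

\subsection{Proof of Proposition \ref{p:mix}}

Let $K_X$ and $K_X'$ be the projections of $K$ and $K'$ on $\R^d$. We let $X$ drift during almost all of $[0,t]$, and then make $n$ nearly equal jumps in quick succession.

\paragraph{Step 1: a straight trajectory.}
For an integer $n\ge2$, let $t_0:=n\theta/v$. For $(x,x',t)$ in the compact set $K_X\times K_X'\times[t_0,t_0+1]$, let:
\[
\bar w:=\frac{x'-x+v\,t\,\eo}{n}.
\]
Thus $n$ jumps of effect $\bar w$ lead from $x-vt\,\eo$ to $x'$. As $n\to\infty$, $\bar w$ tends to $\theta\eo$ uniformly in $(x,x',t)$. For $1\le k\le n$:
\[
\|x'-k\bar w\|^2-\|x'-(k-1)\bar w\|^2=(2k-1)\|\bar w\|^2-2\,x'\cdot\bar w\ \ge\ \|\bar w\|^2-2\,x'\cdot\bar w.
\]
The right-hand side converges uniformly to $\theta\,(\theta-2\,x'\cdot\eo)$. Under [A], this limit has a positive minimum on $K_X'$, by definition of $\cO$. Under either [A] or [D], we can therefore fix $n$ such that $t_0\ge1$ and, for all $(x,x',t)$:
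\[
\|\bar w-\theta\eo\|\le\eta/2\qquad\text{and}\qquad g(x'-k\bar w,\,\bar w)>0\quad\text{for }1\le k\le n.
\]
By compactness and the continuity of $g$, there is $\delta\in(0,1\wedge\frac\eta2)$, independent of $(x,x',t)$, with the following property. If $\|w_j-\bar w\|<\delta$ for all $j\le n$ and $s\in(t-\delta,t)$, then:
\begin{equation}\label{e:acc}
g(x-v\,s\,\eo+w_1+\dots+w_{i-1},\ w_i)\ge\delta\qquad\text{for }1\le i\le n.
\end{equation}
Indeed, the first argument of $g$ is within distance $(v+n)\delta$ of $x'-(n-i+1)\bar w$.

\paragraph{Step 2: description of the random event.}
Fix $L>\max_{K_X}\|x\|+v(t_0+1)+n(\theta+\eta)$ such that $K\cup K'\subset\cD_L$, and let $f_\wedge:=\min_{[1/L,L]}f>0$. Let $z=(x,y)\in K$ and $t\in[t_0,t_0+1]$. We denote by $\cW$ the set of all $(w_1,\dots,w_n)$ such that:
\[
x':=x-v\,t\,\eo+\sum_jw_j\ \in K_X'\qquad\text{and}\qquad\Big\|w_i-\frac1n\sum_jw_j\Big\|<\delta\quad\text{for all }i.
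\]
The mean of the $w_j$ is the vector $\bar w$ of Step~1, so that $\cW\subset B(\theta\eo,\eta)^n$. With the notations of Lemma~\ref{l:G}, consider the event on which:
\begin{itemize}
\item $y+\hat B$ stays in $(1/L,L)$ during $[0,t]$;
\item $M$ has exactly $n$ atoms in $[0,t]\times\R^d\times[0,\Lambda_L]^2$, all of them in $(t-\delta,t)\times\R^d\times[0,f_\wedge]\times[0,\delta]$, and their effects, in chronological order, form an element of $\cW$.
\end{itemize}
By \eqref{e:acc} and induction, the atoms accepted during $[0,t\wedge T_L]$ are exactly those of these $n$ atoms that fall in this interval. Our choice of $L$ then gives $Z_{t\wedge T_L}\in\cD_L$. On this event, we thus have $t<T_L$ and $Z_t=(x',y+\hat B_t)$.

\paragraph{Step 3: its probability.}
Let $k_t(y,y')$ be the transition density of Brownian motion killed outside $(1/L,L)$. By independence, for $A\subset K'$:
\[
\hat\PR_z(Z_t\in A,\ t<T_L)\ge e^{-t\Lambda_L^2\nu(\R^d)}\,\frac{(\delta^2f_\wedge)^n}{n!}\int_{\cW}\nu(dw_1)\cdots\nu(dw_n)\int\one_A(x',y')\,k_t(y,y')\,dy'.
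\]
In this integral, $k_t(y,y')$ is bounded below uniformly, and $\nu(dw_i)\ge\nu_\wedge dw_i$ by [H4]. Take $x'$ and $(w_i-\bar w)_{i<n}$ as new variables. This change is affine, with a Jacobian that depends only on $n$ and $d$. It maps $\cW$ onto the product of $K_X'$ with a fixed non-empty open set. The right-hand side is thus at least $c\,|A|$, with $c>0$ independent of $z$, $t$ and $A$. The second inequality in \eqref{e:CS} concludes the proof. \qed

\section{Construction of the survival capacity}\label{s:cap}

\subsection{Absolute continuity}

In the next lemma, $\phi$ denotes any Borel function from $\cZ$ to $[0,1]$, extended by zero to $\R^{d+1}$.

\begin{lem}\label{l:ac}\leavevmode
\begin{itemize}
\item[(i)] For any $L\ge2$, there is a non-negative $q_L\in L^1(\R^{d+1})$ such that, for any $z\in\cD_L$ and any $\phi$:
\[
\E_z[\phi(Z_{T_J})\,;\,T_J\le T_L]^2\le\int\phi(z+\zeta)\,q_L(\zeta)\,d\zeta.
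\]
In particular, $\PR_z(Z_{T_J}\in\cdot\,,\ T_J<\ext)$ is absolutely continuous for every $z\in\cZ$.
\item[(ii)] If $\phi=0$ a.e., then $P_t\phi=0$ a.e., for any $t>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Without a jump, $X$ leaves $B(0,L)$ by time $t:=2L/v$, so that $T_J\wedge T_L\le t$. We apply Lemma~\ref{l:G} with this $t$. On the event $\{T_J\le T_L\}$, we have $Z_{T_J}=z+(w-vs\,\eo,\hat B_s)$ for some atom $(s,w,u_f,u_g)$ of $M$ in $[0,t]\times\R^d\times[0,\Lambda_L]^2$. Summing over all these atoms:
\[
\hat\E_z[\phi(Z_{T_J})\,;\,T_J\le T_L]\le\Lambda_L^2\int\nu(dw)\int_0^tds\int_\R\phi\big(z+(w-vs\,\eo,\,u)\big)\,\frac{e^{-u^2/(2s)}}{\sqrt{2\pi s}}\,du.
\]
The right-hand side is the integral of $\phi(z+\cdot)$ against a finite measure that does not depend on $z$. Let $A\subset\R^{d+1}$ be null. By Fubini's theorem and [H5], the set $\{(s,u)\,;\,(w-vs\,\eo,u)\in A\}$ is null in $\R^2$ for $\nu$-almost every $w$ (for every $w$ if $d=1$). This finite measure thus has a density, and \eqref{e:CS} gives the inequality. The last claim follows since $\{T_J\le T_L\}$ increases to $\{T_J<\ext\}$.

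(ii) Let $A:=\{\phi>0\}$, and apply Lemma~\ref{l:G} with the given $t$ and any $L$. Let $\Xi$ be the countable random set of the points $(w-vt\,\eo,\hat B_t)$, where $w$ ranges over the finite sums of effects of atoms of $M$, the empty sum included. On $\{t<T_L\}$, we have $Z_t\in z+\Xi$. By \eqref{e:CS}:
\[
\E_z[\phi(Z_t)\,;\,t<T_L]^2\le e^{t\psi_L^2}\;\hat\PR_z(z\in A-\Xi).
\]
The set $A-\Xi$ is null, and the law of $(M,\hat B)$ under $\hat\PR_z$ does not depend on $z$. By Fubini's theorem, the right-hand side vanishes for a.e.\ $z\in\cD_L$. We let $L$ tend to infinity.
\end{proof}

\subsection{Proof of Proposition \ref{p:cap}}

\paragraph{Step 1: approximate eigenfunctions.}
For $\rho\in\R$, let:
\[
R_\rho:=\int_0^\infty e^{\rho t}P_t\,dt,\qquad u_\rho(z):=R_\rho\one(z)=\E_z\int_0^{\ext}e^{\rho t}\,dt,\qquad\lambda:=\sup\{\rho\,;\ \|u_\rho\|_\infty<\infty\}.
\]
Since $u_\rho$ is bounded for $\rho<0$, we have $\lambda\ge0$. Apply Proposition~\ref{p:mix} with $K=K'\subset\cO$ of measure $1$. It gives $\PR_z(kt_0<\ext)\ge c^k$ for all $z\in K$ and $k\ge1$, so that $\lambda<\infty$.

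Let $\rho<\lambda$ and $\delta>0$. The semi-group property gives $R_\rho^{k+1}=\int_0^\infty\frac{t^k}{k!}e^{\rho t}P_t\,dt$, hence:
\[
u_{\rho+\delta}=\sum_{k\ge0}\delta^kR_\rho^{k+1}\one\le\sum_{k\ge0}\delta^k\,\|u_\rho\|_\infty^{k+1}.
\]
The last series must diverge whenever $\rho+\delta>\lambda$. Therefore $\|u_\rho\|_\infty\ge1/(\lambda-\rho)$.

Let $\rho_n:=\lambda-1/n$ and $h_n:=u_{\rho_n}/\|u_{\rho_n}\|_\infty$, so that $\|h_n\|_\infty=1$ and $\|u_{\rho_n}\|_\infty\ge n$. For any finite stopping time $S\le\ext$, the strong Markov property gives:
\[
h_n(z)=\frac1{\|u_{\rho_n}\|_\infty}\,\E_z\int_0^Se^{\rho_nt}\,dt+\E_z[e^{\rho_nS}h_n(Z_S)\,;\,S<\ext].
\]
The first term lies between $0$ and $\E_z[Se^{\lambda S}]/n$, while $0\le e^{\lambda S}-e^{\rho_nS}\le Se^{\lambda S}/n$. We obtain:
\begin{equation}\label{e:star}
\Big|\,h_n(z)-\E_z[e^{\lambda S}h_n(Z_S)\,;\,S<\ext]\,\Big|\le\frac1n\,\E_z[Se^{\lambda S}].
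\end{equation}

\paragraph{Step 2: passing to the limit.}
From now on, $n$ runs along a subsequence such that $h_n$ converges weakly-$*$ in $L^\infty(\cZ)$. Take $S=T_J\wedge\ext$ in \eqref{e:star}. By Proposition~\ref{p:esc}(iv), the error tends to zero and the measure $\E_z[e^{\lambda T_J}\,;\,Z_{T_J}\in\cdot\,,\ T_J<\ext]$ is finite. This measure has a density, by Lemma~\ref{l:ac}(i). Hence $h_n(z)$ converges for \emph{every} $z\in\cZ$, to a limit $h(z)\in[0,1]$. Now take $S=t\wedge\ext$ in \eqref{e:star}. Dominated convergence gives $h=e^{\lambda t}P_th$.

\paragraph{Step 3: $h$ does not vanish a.e.}
Suppose that $h=0$ a.e. Let $K$ be given by Proposition~\ref{p:esc}(iii) for $\rho=\lambda+1$. By \eqref{e:star} with $S=\sigma_K$:
\[
1=\|h_n\|_\infty\le C/n+C\,\sup_Kh_n.
\]
We reach a contradiction by proving that $\sup_Kh_n\to0$.

Let $L$ be such that $K\subset\cD_L$, let $z=(x,y)\in K$ and $S:=T_J\wedge T_L$. Then $S\le2L/v$ and $S<\ext$. The constants $C$ below do not depend on $n$, $L$ or $z$. Since $S\le T_J\wedge\ext$, we deduce from \eqref{e:star}, the Cauchy--Schwarz inequality and Proposition~\ref{p:esc}(iv):
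\begin{equation}\label{e:half}
h_n(z)\le C/n+C\,\big(\E_z[h_n(Z_S)]\big)^{1/2}.
\end{equation}
We split the last expectation according to what happens at time $S$.
\begin{itemize}
\item \emph{A mutation is accepted: $T_J\le T_L$.} By Lemma~\ref{l:ac}(i), for any $R>0$, the square of this contribution is at most:
\[
R\int_{K+B(0,R)}h_n(\zeta)\,d\zeta+\int q_L(\zeta)\,\one_{\{q_L(\zeta)>R\text{ or }\|\zeta\|\ge R\}}\,d\zeta.
\]
The first term tends to zero as $n\to\infty$, because $h_n\to0$ a.e. The second one is arbitrarily small for large $R$. For fixed $L$, this contribution thus tends to zero uniformly in $z\in K$.

\item \emph{The population is small: $T_L<T_J$ and $Y_S=1/L$.} By \eqref{e:star} at time $1\wedge\ext$, we have $h_n\le e^\lambda(1/n+P_1\one)$ on $\cZ$. By Proposition~\ref{p:esc}(ii), this contribution is at most $C/n+C/L$.

\item \emph{Otherwise, $T_L<T_J$ and $\|X_S\|\vee Y_S=L$.} Then $L\le\|x\|+vS+Y_S$. By \eqref{e:Yup} and since $S$ is bounded, the mean of this positive variable is at most $\|x\|+y+(v+\psi^\vee)\,\E_z[S]\le C$. By Markov's inequality, this contribution is at most $C/L$.
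\end{itemize}
With \eqref{e:half}, we get $\limsup_n\sup_Kh_n\le C/\sqrt L$. Letting $L$ tend to infinity gives the contradiction.

\paragraph{Step 4: $h$ does not vanish a.e.\ on $\cO$.}
Under [D], this is Step~3. Under [A], jumps decrease $\|X\|$, so that for $t<\ext$:
\[
0\le\|X_t\|^2\le\|x\|^2-2v\int_0^tX_s\cdot\eo\,ds.
\]
Outside $\cO$, we have $X_s\cdot\eo\ge\theta/2$. If $t>\|x\|^2/(v\theta)$, the time $\int_0^t\one_\cO(Z_s)\,ds$ is therefore positive on $\{t<\ext\}$. Moreover, by the Markov property:
\[
\E_z\Big[h(Z_t)\int_0^t\one_\cO(Z_s)\,ds\ ;\ t<\ext\Big]=\int_0^te^{-\lambda(t-s)}P_s(h\one_\cO)(z)\,ds\le\int_0^\infty P_s(h\one_\cO)(z)\,ds.
\]
Suppose that $h\one_\cO=0$ a.e. By Lemma~\ref{l:ac}(ii) and Fubini's theorem, the last integral vanishes for a.e.\ $z$. For such a $z$ and $t>\|x\|^2/(v\theta)$, we get $P_th(z)=0$, that is $h(z)=0$. This contradicts Step~3.

\paragraph{Step 5: lower bound on compact sets.}
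By Step~4, there exist $\delta>0$ and a compact set $K'\subset\cO$ such that $A:=K'\cap\{h\ge\delta\}$ has positive measure. For any compact set $K\subset\cZ$, Proposition~\ref{p:mix} provides $t_0,c>0$ such that, on $K$:
\[
h\ge P_{t_0}h\ge\delta\,c\,|A|^2>0.
\]
This ends the proof of Proposition~\ref{p:cap}, and with it the proof of Theorem~\ref{t:main}. \qed

\end{document}
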